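\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The isodiametric problem in step two]{The isodiametric problem in homogeneous groups of step two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75. Secondary 53C17, 22E25.}
\keywords{homogeneous group, isodiametric inequality, Hausdorff measure, Federer density}

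\begin{abstract}
We prove that in a homogeneous group of step two, with an arbitrary homogeneous distance, metric balls never maximize the volume among sets of the same diameter. This settles in step two a conjecture of Julia and Merlo, which was open even in the parabolic plane. The deficit has a lower bound depending only on the dimension. By Federer densities and blow-ups, we deduce that the Hausdorff and spherical measures of the group always differ, and that a $C^{1,1}$ submanifold has unit Hausdorff density only if it is horizontal. In higher step we prove the conjecture for all sub-Riemannian distances.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a finite dimensional normed space, balls have the largest volume among sets of a given diameter \cite[Theorem~11.2.1]{BZ}. This inequality lies behind the basic properties of Hausdorff measure. It is the reason why Hausdorff and spherical measures agree on rectifiable sets, and it enters Kirchheim's theorem that rectifiable metric spaces have unit Hausdorff density \cite{Kir}. Conversely, unit density implies rectifiability in Euclidean spaces, by the theorem of Besicovitch, Marstrand and Mattila \cite{Mat}. The same is true in finite dimensional strictly convex spaces \cite{Wil} and for one dimensional sets in any metric space \cite{PT}. In general metric spaces the implication fails, as shown by Bate \cite{Bate}.

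For homogeneous groups, Magnani \cite{MagArea} developed a method that turns questions on these measures into extremal problems. One differentiates a reference measure by means of the Federer density \cite{MagFed}, and a blow-up identifies this density with a maximal volume on the homogeneous tangent space. For horizontal submanifolds the tangent space is a normed space. There the isodiametric inequality applies, and for multiradial distances he obtains the equality of Hausdorff and spherical measures. Our applications in Section~\ref{s:measure} use this method on non-horizontal tangent spaces, where the extremal problem attached to the Hausdorff measure is not treated in \cite{MagArea}.

Let $\G=H^1\oplus\cdots\oplus H^\iota$ be a homogeneous group of step $\iota$, with a homogeneous distance $d$ and closed unit ball $\B$. Its \emph{isodiametric ratio} is
\[
\gamma_d(\G)=\sup\Big\{\frac{\vol(A)}{\vol(\B)}:\ A\subset\G\text{ compact},\ \diam A\le2\Big\}\ge1.
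\]
If $H^1\ne\{0\}$, then $\diam\B=2$, and $\gamma_d(\G)=1$ means that balls are isodiametric.

Rigot \cite{Rig} proved that every noncommutative Carnot group carries \emph{some} distance with $\gamma_d(\G)>1$. She also obtained this inequality for sub-Riemannian distances having a geodesic that stops being minimizing. Other specific distances are studied in \cite{Met} and \cite{LRV}. Julia and Merlo \cite{JM} proved that unit density implies rectifiability for the smooth-box distance of any homogeneous group, exploiting the fact that its ball is far from being isodiametric. They conjectured that in step at least two the ball is not isodiametric for \emph{any} homogeneous distance. They pointed out that this was unknown even in the parabolic plane, where they checked five distances \cite[Sections~1 and~4]{JM}. A counterexample would be an unrectifiable group with unit Hausdorff density everywhere.

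Our main result proves the conjecture in step two, in a uniform form.

\begin{The}[Isodiametric theorem]\label{t:main}
For every integer $q\ge1$ there is $c_q>0$ such that
\[
\gamma_d(\G)\ge1+c_q
\]
for every homogeneous group $\G$ of step two and dimension at most $q$, and for every homogeneous distance $d$ on $\G$.
\end{The}

The group need not be stratified. We assume no regularity, convexity or additional symmetry of the ball.

The usual way to show that $\gamma_d(\G)>1$ is to enlarge the ball without changing its diameter. This is impossible when each boundary point is at distance $2$ from another one, as for the norm $|x|+|t|^{1/2}$ of the parabolic plane. We start instead from a first variation, which gives a measure theoretic form of Hall's marriage condition: if the ball is isodiametric, then the antipodes of a compact set occupy at least as much volume as the set itself (Section~\ref{s:antipodes}). For the norm just mentioned this condition fails, since the antipodes of all points with $t\neq0$ lie on the line $t=0$.

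For an arbitrary distance, the main work is to construct a non-horizontal point whose almost geodesic continuations must contain an almost horizontal step, of a kind that remains a continuation after it is dilated (Sections~\ref{s:words} and~\ref{s:rigid}). Dilations then produce many disjoint sets whose antipodes all lie in one small set, and the marriage condition is violated (Section~\ref{s:proof}).

Let $\cH^\alpha_0$ and $\cS^\alpha_0$ be the Hausdorff and spherical measures built from $(\diam/2)^\alpha$, and let $Q$ be the homogeneous dimension of $\G$.

\begin{Cor}[Hausdorff and spherical measure]\label{c:HS}
In the assumptions of Theorem~\ref{t:main}, if $H^1\neq\{0\}$, then
\[
\cS^Q_0\ge(1+c_q)\,\cH^Q_0\qquad\text{and}\qquad \cH^Q_0(\B(p,r))\le\frac{r^Q}{1+c_q}
\]
for all $p\in\G$ and $r>0$.
\end{Cor}

Since Theorem~\ref{t:main} allows all groups and distances of step two, it applies to every non-horizontal homogeneous subgroup with the induced distance. It therefore bounds the density of any set having such a subgroup as a blow-up (Theorem~\ref{t:blowup}). With the blow-up theorem of \cite{MagArea} we obtain the following characterization.

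\begin{The}[Hausdorff density of submanifolds]\label{t:sub}
In the assumptions of Theorem~\ref{t:main}, let $\Sigma\subset\G$ be a $C^{1,1}$ submanifold of dimension $n$ and degree $N$. Then
\[
\lim_{r\to0^+}r^{-N}\cH^N_0(\Sigma\cap\B(p,r))
\]
exists for $\cH^N_0$-a.e.\ $p\in\Sigma$. It equals one almost everywhere if $\Sigma$ is horizontal, that is, if $N=n$. Otherwise it is at most $(1+c_q)^{-1}$ almost everywhere.
\end{The}

In higher step we prove the conjecture for two classes of distances.

\begin{The}[Groups of any step]\label{t:higher}
Let $\G$ have step at least two. Then $\gamma_d(\G)>1$ in each of the following cases.
\begin{enumerate}
\item $\G$ is stratified and $d$ is a sub-Riemannian distance.
\item $d(0,\cdot)$ is locally Lipschitz on $\G\setminus\{0\}$ in the Euclidean sense.
\end{enumerate}
\end{The}

For arbitrary distances in step three or more the conjecture remains open. Our analysis of almost geodesic continuations relies on an identity that is specific to step two (Lemma~\ref{l:rearr}).

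\section{Basic notions}\label{s:basic}

\subsection{Homogeneous groups}
We regard a homogeneous group as a graded Lie algebra $\G=H^1\oplus\cdots\oplus H^\iota$, with $H^\iota\ne\{0\}$, endowed with the Baker--Campbell--Hausdorff product. The dilation $\delta_r$ multiplies $H^j$ by $r^j$. Lebesgue measure, denoted by $\vol$, is invariant under translations and inversion, and $\delta_r$ scales it by $r^Q$, where $Q=\sum_j j\dim H^j$. A homogeneous distance is a left invariant distance that $\delta_r$ scales by $r$. It induces the Euclidean topology \cite[Proposition~2.26]{LDR}. We set $\|g\|=d(0,g)$.

Except in Sections~\ref{s:antipodes} and~\ref{s:higher}, we assume that $\iota=2$. We allow $H^1=\{0\}$. The product is
\[
(x,t)(x',t')=\big(x+x',\,t+t'+\tfrac12[x,x']\big).
\]
We identify $x\in H^1$ with $(x,0)$ and $t\in H^2$ with $(0,t)$, and write $\pi(x,t)=x$. A dot between elements of $\G$ denotes the group product. We fix a Euclidean norm $|\cdot|$ such that $\|x\|\le|x|$ on $H^1$ and $\|t\|\le|t|^{1/2}$ on $H^2$.

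\subsection{Gauges and defects}
\begin{Def}[Gauge]
A \emph{gauge} is a function $b:\G\to\R$ such that
\[
b(gg')\le b(g)+b(g'),\qquad b(\delta_rg)=r\,b(g),\qquad b(g)\le\|g\|
\]
for all $g,g'\in\G$ and $r>0$.
\end{Def}
Gauges may take negative values. They are $1$-Lipschitz with respect to $d$, and $\|\cdot\|$ is the largest one.

\begin{Lem}\label{l:gauge}
Let $b$ be a gauge.
\begin{enumerate}
\item We have $b(\pi g)\le b(g)$ for all $g$, and $b$ is sublinear on $H^1$.
\item If $b$ is linear on a subspace $V\subset H^1$, then $b(gk)=b(g)+b(\pi k)$ for all $g\in\G$ and $k\in V\oplus[V,H^1]$.
\end{enumerate}
\end{Lem}
\begin{proof}
The argument for (1) is the one given for norms in \cite{Met} and \cite{JM}. If $g=(x,t)$, then $\delta_{1/n}(g^n)=(x,t/n)$, so $b(x,t/n)\le b(g)$, and we let $n\to\infty$. In particular $b(x+x')\le b(x\cdot x')\le b(x)+b(x')$.

If $v\in V$ and $y\in H^1$, then $[v,y]$ is the group commutator of $Tv$ and $y/T$. Hence $0\le b([v,y])\le2\|y\|/T$ for all $T>0$, and $b$ vanishes on $[V,H^1]$. Thus $b(k)\le b(\pi k)$ and $b(k^{-1})\le-b(\pi k)$, which gives (2).
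\end{proof}

A \emph{word} is a finite sequence of elements of $\G$, called its letters. Its \emph{defect} with respect to a gauge $b$ is
\[
\Delta_b(g_0,\dots,g_n)=\sum_{j=0}^n\|g_j\|-b(g_0\cdots g_n).
\]
We write $\Delta$ when $b=\|\cdot\|$. Then $0\le\Delta\le\Delta_b$ and $\Delta(v,g)\le2\|g\|$. We will often use two immediate facts. First, $\Delta_b$ does not increase if we delete the first or last letter, or replace consecutive letters by their product. Second,
\begin{equation}\label{e:split}
\Delta_b(g_0,\dots,g_n)=\Delta(g_0,\dots,g_i)+\Delta_b(g_0\cdots g_i,\,g_{i+1},\dots,g_n).
\end{equation}
The \emph{vertical excess} $D(g)=\|g\|-\|\pi g\|$ is nonnegative and satisfies
\begin{equation}\label{e:D}
D(g_0\cdots g_n)\ge D(g_0)-\Delta(g_0,\dots,g_n).
\end{equation}

\subsection{Faces of the dual ball}
By Lemma~\ref{l:gauge}, $\|\cdot\|$ is a norm on $H^1$. Its dual unit ball $B^*$ is contained in the Euclidean unit ball. A \emph{face} is a nonempty convex set $F\subset B^*$ that contains every segment of $B^*$ whose relative interior it meets. Thus $B^*$ is a face, and each face is the intersection of $B^*$ with its own affine hull.

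For a face $F$ we fix the center $\xi_F$ of a largest Euclidean ball of the affine hull that is contained in $F$. We define
\begin{gather*}
h_F(x)=\max_{\xi\in F}\xi(x),\qquad V_F=\{x\in H^1:\xi(x)=\xi_F(x)\text{ for all }\xi\in F\},\\
K_F=V_F\oplus[V_F,H^1],\qquad \rho_F(g)=\min_{v\in V_F}|\pi g-v|.
\end{gather*}
Note that $K_F$ is a normal homogeneous subgroup. For integers $m\ge0$ and $L\ge1$, let $\cF_{m,L}$ be the family of $m$-dimensional faces containing a ball of radius $1/L$ of their affine hull. Each face belongs to one of these families, and
\begin{equation}\label{e:inradius}
L^{-1}\rho_F(x)\le h_F(x)-\xi_F(x)\le2\rho_F(x)\qquad\text{for }F\in\cF_{m,L},\ x\in H^1 .
\end{equation}

\begin{Lem}\label{l:bF}
The function
\[
b_F(g)=\inf_{k\in K_F}\big(\|gk\|-\xi_F(\pi k)\big)
\]
is the largest gauge that equals $\xi_F$ on $V_F$. For $x\in H^1$ we have
\begin{equation}\label{e:bF}
b_F(x)=h_F(x)=\inf_{v\in V_F}\big(\|x+v\|-\xi_F(v)\big).
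\end{equation}
\end{Lem}
\begin{proof}
Since $\|gk\|\ge\xi(\pi g+\pi k)$ for $\xi\in F$, we have $b_F\ge h_F\circ\pi$. Normality and homogeneity of $K_F$ show that $b_F$ is a gauge. The last expression in \eqref{e:bF} is sublinear in $x$. Its linear minorants are the elements of $B^*$ that equal $\xi_F$ on $V_F$, namely the elements of $F$. So it equals $h_F(x)$. It is not smaller than $b_F(x)$, because $x+v\in xK_F$. This proves \eqref{e:bF}. Maximality follows from Lemma~\ref{l:gauge}(2).
\end{proof}

We write $\Delta_F$ for $\Delta_{b_F}$. The next lemma provides a letter that costs almost nothing for a given face and forces other faces to be close to it.

\begin{Lem}[Pinning]\label{l:pin}
Let $F\in\cF_{m,L}$ and $\eta>0$. There is $u\in V_F$ with $\|u\|\le\xi_F(u)+\eta$ and with the following property. If $F'\in\cF_{m,L}$ satisfies $h_{F'}(u)\ge\|u\|-1$ and $\rho_{F'}(u)\le L$, then
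\begin{equation}\label{e:close}
h_{F'}(x)\le h_F(x)+\eta|x|,\qquad|\rho_{F'}(x)-\rho_F(x)|\le\eta|x|\qquad\text{for all }x\in H^1.
\end{equation}
\end{Lem}
\begin{proof}
Let $A=\{\xi\in B^*:\dist(\xi,F)\ge\eta/L\}$. If $A$ is empty, take $u=0$. Otherwise let $h_A$ be its support function and set $M=(2L+2)/\eta$. Suppose that $(M+1)\xi_F\le h_A+M\|\cdot\|$ on $V_F$. Then some element of $(\conv A+MB^*)/(M+1)$ equals $\xi_F$ on $V_F$, and so belongs to $F$. This is impossible, since $F$ is a face disjoint from $A$. Hence there is $u\in V_F$ with
\[
\xi_F(u)-h_A(u)>M\big(\|u\|-\xi_F(u)\big)\ge0.
\]
Scale $u$ so that the left side is $2L+2$. Then $\|u\|\le\xi_F(u)+\eta$. If $F'$ is as in the statement, every $\xi\in F'$ satisfies $\xi(u)\ge\|u\|-1-2L>h_A(u)$.

In either case $F'$ lies in the $\eta/L$-neighborhood of $F$, which gives the first inequality. For a unit covector $\zeta$ in the annihilator $V_{F'}^\perp$ we have $\xi_{F'}\pm\zeta/L\in F'$, so $\dist(\zeta,V_F^\perp)\le\eta$. The two annihilators have the same dimension $m$. Therefore the orthogonal projections onto them differ by at most $\eta$ in norm, and the second inequality follows.
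\end{proof}

\section{Antipodes and the first variation}\label{s:antipodes}

In this section the step is arbitrary. We call $g'$ an \emph{antipode} of $g\ne0$ if
\[
\|g'\|=\|g\|\qquad\text{and}\qquad\|gg'\|=2\|g\|.
\]
Equivalently, $g^{-1}$ and $g'$ are diametrically opposite on a sphere centered at the origin.

\begin{Pro}[Marriage condition]\label{p:hall}
Assume that $\gamma_d(\G)=1$. If $A\subset\G\setminus\{0\}$ is compact and $A'$ is the set of all antipodes of points of $A$, then $\vol(A)\le\vol(A')$. In particular, every nonzero point has an antipode.
\end{Pro}
\begin{proof}
Let $S=\{\|g\|=1\}$. Let $\sigma$ be the finite measure on $S$ for which the volume element is $r^{Q-1}dr\,d\sigma$ in polar coordinates \cite[Proposition~1.15]{FS}. It is invariant under inversion. Given a compact set $P\subset S$, let $P'$ be the set of points of $S$ at distance $2$ from some point of $P$. We claim that $\sigma(P)\le\sigma(P')$.

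Let $O\supset P'$ be open in $S$. By compactness there is $\eta>0$ such that $d(u,u')\le2-\eta$ for $u\in P$ and $u'\in S\setminus O$. Put $\psi=\mathbf1_P-\mathbf1_O$ and
\[
E_s=\{\delta_ru:\ u\in S,\ 0\le r\le1+s\psi(u)\},\qquad 0<s<1.
\]
Consider two points $\delta_ru$ and $\delta_{r'}u'$ of $E_s$. If $r+r'\le2$, their distance is at most $2$. Otherwise $r,r'\in[1-s,1+s]$ and
\[
\big(\mathbf1_P(u)-\mathbf1_O(u')\big)+\big(\mathbf1_P(u')-\mathbf1_O(u)\big)>0,
\]
so that $d(u,u')\le2-\eta$. By uniform continuity, $\diam E_s\le2$ for all small $s$. Hence
\[
\int_S(1+s\psi)^Q\,d\sigma\le\sigma(S).
\]
Differentiating at $s=0$ gives $\sigma(P)\le\sigma(O)$, and the claim follows.

Apply the claim to $P=S\cap\delta_{1/r}(A^{-1})$, for which $P'=S\cap\delta_{1/r}A'$, and integrate in $r$. This proves the volume inequality. For the last assertion, apply it to closed balls shrinking to the given point and take a limit of antipodes.
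\end{proof}

\section{Almost geodesic words}\label{s:words}

The results of this section and the next hold for every homogeneous distance in step two, whatever the value of $\gamma_d(\G)$. We set
\[
\ell=\dim\G+2.
\]
The following lemma extracts a horizontal piece from any word of $\ell$ letters, at the price of commutators.

\begin{Lem}[Rearrangement]\label{l:rearr}
Let $g_j=(x_j,t_j)\in\G$ and $a_j\in\R$, for $j=1,\dots,\ell$. There exist $\lambda_j\ge0$ and $\sigma_j\in[0,1/2]$, with $\max_j\sigma_j\ge1/12$, such that
\[
\sum_j(\lambda_j+\sigma_j)a_j=\sum_ja_j,\qquad g_1\cdots g_\ell=(y,z)\cdot\delta_{\lambda_1}g_1\cdots\delta_{\lambda_\ell}g_\ell,
\]
where
\[
y=\sum_j\sigma_jx_j,\qquad z=\sum_{i<j}\omega_{ij}[x_i,x_j],\qquad|\omega_{ij}|\le2(\sigma_i+\sigma_j).
\]
\end{Lem}
\begin{proof}
Let $c_j=\frac12\sum_{i<j}[x_i,x_j]+\frac12\sum_{i>j}[x_j,x_i]$. The $\ell$ vectors $(a_j,x_j,2t_j+c_j)$ of $\R\times\G$ satisfy a linear relation with coefficients $\kappa_j$, which we normalize by $\max_j|\kappa_j|=1/2$. Define
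\[
\lambda_j=\sqrt{1+2\kappa_j},\qquad\sigma_j=\tfrac12(\lambda_j-1)^2.
\]
Then $\lambda_j+\sigma_j=1+\kappa_j$, which gives the first identity, and $\max_j\sigma_j\ge(\sqrt2-1)^2/2>1/12$. By the linear relation, the difference of vectors $\delta_{\lambda_1}g_1\cdots\delta_{\lambda_\ell}g_\ell-g_1\cdots g_\ell$ equals
\[
\Big(-y,\ -\sum_j\sigma_jc_j+\frac12\sum_{i<j}(\lambda_i-1)(\lambda_j-1)[x_i,x_j]\Big).
\]
Since $c_j-\frac12\sum_i[x_j,x_i]=\sum_{i<j}[x_i,x_j]$, the second identity holds with $\omega_{ij}=\sigma_j-\frac12(\lambda_i-1)(\lambda_j-1)$.
\end{proof}

Infinite geodesics of step two Carnot groups with a strictly convex norm are horizontal lines, by a theorem of Hakavuori \cite{Hak}. The next proposition is a substitute for this fact that holds for distances which need not be geodesic.

\begin{Pro}[Infinite words]\label{p:infinite}
Let $k_0,k_1,\ldots\in\G$ and assume that
\[
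E=\sup_n\Delta(k_0,\dots,k_n)<\infty.
\]
Then there is a face $F$ such that $\Delta_F(k_0,\dots,k_n)\le E$ for all $n$ and $\sum_j\rho_F(k_j)<\infty$.
\end{Pro}
\begin{proof}
Put $v_n=k_0\cdots k_n$ and $S_n=\sum_{j\le n}\|k_j\|$. Call a gauge $b$ \emph{adapted} if $b(v_n)\ge S_n-E$ for all $n$. The gauge $b_{B^*}=\|\cdot\|$ is adapted. Let $F$ be a face of least dimension such that $b=b_F$ is adapted, and suppose that $\sum_j\rho_F(k_j)=\infty$. By \eqref{e:inradius},
\begin{equation}\label{e:diverge}
S_n-\xi_F(\pi v_n)\to\infty.
\end{equation}
We will find a smaller face whose gauge is adapted.

\smallskip
\emph{Step 1: removing commutators.}
Let $X\subset H^1$ be the common kernel of the linear functionals that are bounded on the sequence $(\pi v_n)$. This sequence is bounded modulo $X$. We claim that the gauge
\[
\tilde b(g)=\inf\{b(gz):z\in[X,H^1]\}
\]
is adapted. Fix $i\ge0$ and $z\in[X,H^1]$. By the bipolar theorem, the subspace $X$ lies in the closed absolutely convex hull of the vectors $\pi(v_i^{-1}v_n)$, $n>i$. Hence, for any $\eta>0$, the element $z^{-1}$ is within Euclidean distance $\eta$ of a finite sum
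\[
\sum_s[\pi(v_i^{-1}v_{n_s}),y_s],\qquad\text{with }y_s\in H^1\text{ and }\sum_s|y_s|\le\eta.
\]
Take $n\ge\max_sn_s$. In the word $(k_{i+1},\dots,k_n)$ insert, successively for each $s$, the letter $-y_s$ at the beginning and the letter $y_s$ after $k_{n_s}$. Since $y^{-1}gy=g\cdot[\pi g,y]$, the product of the word is multiplied by the above sum, up to a central error of Euclidean size $O(\eta^2)$. Thus $\|z^{-1}v_i^{-1}v_n\|\le S_n-S_i+O(\sqrt\eta)$ for small $\eta$, and
\[
b(v_iz)\ge b(v_n)-\|z^{-1}v_i^{-1}v_n\|\ge S_i-E-O(\sqrt\eta).
\]
Letting $\eta\to0$ proves the claim.

\smallskip
\emph{Step 2: extracting a horizontal ray.}
Using \eqref{e:diverge}, choose indices $n_1<n_2<\cdots$ so that the blocks $g_s=v_{n_s}^{-1}v_{n_{s+1}}$ and the numbers $a_s=S_{n_{s+1}}-S_{n_s}\ge\|g_s\|$ satisfy
\[
\pi g_s\to0\ \text{ modulo }X,\qquad a_s-\xi_F(\pi g_s)\to\infty.
\]
Apply Lemma~\ref{l:rearr} to $g_j$ and $a_j$, for $s\le j<s+\ell$. Select one of these indices $j(s)$ with $\sigma_{j(s)}\ge1/12$, and set $y_s=\sigma_{j(s)}\pi g_{j(s)}$ and $\alpha_s=\sigma_{j(s)}a_{j(s)}$. For fixed $i$ and large $s$ we obtain
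\[
v_{n_{s+\ell}}=v_i\cdot y_s\cdot(v_i^{-1}v_{n_s})\cdot(y-y_s)\cdot z_s\cdot\prod_j\delta_{\lambda_j}g_j
\]
with $z_s\in H^2$. Here $z_s$ is a combination, with bounded coefficients, of boundedly many brackets in which one entry is some $\pi g_j$ and the other is bounded modulo $X$. So $z_s\to0$ modulo $[X,H^1]$, and $\tilde b(z_s)\to0$. Applying $\tilde b$ gives
\[
S_{n_{s+\ell}}-E\le b(v_iy_s)+(S_{n_s}-S_i)+\sum_j(\sigma_j+\lambda_j)a_j-\alpha_s+o(1),
\]
that is,
\begin{equation}\label{e:ys}
b(v_iy_s)\ge S_i-E+\alpha_s-o(1).
\end{equation}
In particular $h_F(y_s)\ge\alpha_s-E-o(1)$. Hence $h_F(y_s)-\xi_F(y_s)\to\infty$ and $\rho_F(y_s)\to\infty$.

Since $\alpha_s\ge b(y_s)$, \eqref{e:ys} also gives $b(v_iy_s)-b(y_s)\ge S_i-E-o(1)$. By Lemma~\ref{l:gauge}(2), the left side is unchanged if $y_s$ is replaced by its component orthogonal to $V_F$. By subadditivity, it does not decrease if that component is then multiplied by a number in $[0,1]$. Passing to a limit of directions, we find a unit vector $e\perp V_F$ such that
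\begin{equation}\label{e:ray}
b(v_i\cdot Te)-Tb(e)\ge S_i-E\qquad\text{for all }i\ge0\text{ and }T>0.
\end{equation}

\smallskip
\emph{Step 3: the Busemann function of the ray.}
Let $b'(g)$ be the nonincreasing limit of $b(g\cdot Te)-Tb(e)$ as $T\to\infty$. It is finite and homogeneous, and $b'\le b$. Moreover,
\[
b'(hg)\le b(h)+b'(g),\qquad b'(g\cdot Te)=b'(g)+Tb(e).
\]
For $y\in H^1$ we have $g\cdot[e,y]\cdot Te=h_T\cdot g\cdot Te\cdot(y/T)$, where $h_T=g\cdot(-y/T)\cdot g^{-1}$ tends to $0$. Hence $b'$ is invariant under multiplication by $[e,H^1]$. It follows that
\[
b'(gg')=b'(g\cdot Te\cdot g')-Tb(e)\le b(g\cdot Te)-Tb(e)+b'(g').
\]
Letting $T\to\infty$ shows that $b'$ is a gauge. It is adapted by \eqref{e:ray}.

Let $F'$ be the face of $F$ on which $\xi\mapsto\xi(e)$ is maximal. It has smaller dimension, because $e\notin V_F$. For $x\in H^1$,
\[
b'(x)=b'(x+Te)-Tb(e)\le h_F(x+Te)-Th_F(e)\longrightarrow h_{F'}(x).
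\]
Being sublinear on $H^1$, the function $b'$ then equals $\xi_{F'}$ on $V_{F'}$. Lemma~\ref{l:bF} gives $b'\le b_{F'}$. So $b_{F'}$ is adapted, a contradiction.
\end{proof}

Faces do not form a compact family in general. A diagonal argument, as in the proof of Baire's theorem, supplies the uniformity that we need.

\begin{Pro}[Uniform faces]\label{p:uniform}
There exist $w_0\in\G$ with $D(w_0)\ge3/4$, a number $\vartheta\in(0,1/4)$ and integers $m,L$ with the following property. If $n\ge0$, $\Delta(w_0,k_1,\dots,k_n)<\vartheta$ and $\eta>0$, then there is $F\in\cF_{m,L}$ such that
\[
b_F(w_0k_1\cdots k_n)\ge\|w_0k_1\cdots k_n\|-\eta,\qquad\sum_{j=1}^n\rho_F(k_j)\le L.
\]
\end{Pro}
\begin{proof}
Suppose not, and enumerate all pairs $(m,L)$ as $(m_s,L_s)$, $s\ge1$. Start with $v_0\in H^2$ such that $\|v_0\|=1$. At stage $s$, use the failure of the statement for
\[
w_0=v_{s-1},\qquad(m,L)=(m_s,L_s),\qquad\vartheta=2^{-s}\min\{1/4,\eta_1,\dots,\eta_{s-1}\}.
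\]
This gives new letters and a number $\eta_s>0$ for which no face works. Let $v_s$ be the product of $v_{s-1}$ and these letters. By \eqref{e:split} and \eqref{e:D} we have $D(v_s)\ge3/4$, so the construction continues.

Apply Proposition~\ref{p:infinite} to the sequence formed by $v_0$ and all these letters, padded with zeros if necessary. For some $s$ the resulting face $F$ belongs to $\cF_{m_s,L_s}$, and the sum of $\rho_F$ over all letters is at most $L_s$. The defects added after stage $s$ have sum at most $\eta_s$, so $b_F(v_s)\ge\|v_s\|-\eta_s$. This contradicts the choice made at stage $s$.
\end{proof}

\section{Construction of a rigid point}\label{s:rigid}

We fix $w_0,\vartheta,m,L$ as in Proposition~\ref{p:uniform} and write $\cF=\cF_{m,L}$.

\begin{Def}[Free letters]
We say that $g$ is \emph{$\ep$-free at $v$} if there is $F\in\cF$ such that
\[
\Delta_F(v,g)\le\ep\qquad\text{and}\qquad\|g\|\le\xi_F(\pi g)+\ep.
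\]
\end{Def}
Such a letter satisfies $D(g)\le\ep$. It can also be cut and dilated.

\begin{Lem}\label{l:free}
Let $g=g_1g_2$ be $\ep$-free at $v$, and let $\Delta(g_1,g_2)\le\ep$. Then $\Delta(v,\delta_\lambda g_2)\le17L\ep$ for all $\lambda\in[0,1]$.
\end{Lem}
\begin{proof}
Let $F$ be as in the definition and let $\beta=b_F-\xi_F\circ\pi$. This function is nonnegative, subadditive and homogeneous. The hypotheses give $\|g_i\|-\xi_F(\pi g_i)\le2\ep$, so $\beta(g_i)\le2\ep$ for $i=1,2$. Write $g_2=(x,t)$. Then $\beta(x)\le2\ep$. By \eqref{e:inradius} we have $\beta(-x)\le4L\ep$, and therefore $\beta(t)\le6L\ep$. The element
\[
k=(\delta_\lambda g_2)^{-1}g=(-\lambda x)\cdot g_1\cdot x\cdot\big((1-\lambda^2)t\big)
\]
thus satisfies $\beta(k)\le14L\ep$. Hence $b_F(k)\le\|g\|-\lambda\|g_2\|+16L\ep$, and
\[
\|v\cdot\delta_\lambda g_2\|\ge b_F(vg)-b_F(k)\ge\|v\|+\lambda\|g_2\|-17L\ep.\qedhere
\]
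\end{proof}

The next theorem is the central step of the paper. The point $w$ is selected by a penalized minimization, in the spirit of Ekeland's principle \cite{Eke}.

\begin{The}[Rigid point]\label{t:rigid}
There exist $w\in\G$ with $D(w)\ge1/2$ and constants $C_0\ge1$, $\ep_0>0$ with the following property. If $0<\ep\le\ep_0$ and $\Delta(w,g_1,\dots,g_\ell)\le\ep$, then for some $j$ the letter $g_j$ is $C_0\ep$-free at $wg_1\cdots g_{j-1}$.
\end{The}
\begin{proof}
\emph{Step 1: a bound valid for every face.} We claim that
\begin{equation}\label{e:everyface}
F\in\cF,\quad\Delta_F(w_0,k_1,\dots,k_n)<\vartheta\quad\Longrightarrow\quad\sum_j\rho_F(k_j)\le L.
\end{equation}
For small $\eta$, append to the word the letter $u$ of Lemma~\ref{l:pin}. This increases $\Delta_F$ by at most $\eta$. Proposition~\ref{p:uniform} gives $F'\in\cF$ for which the new word has $\Delta_{F'}<1$ and $\sum_j\rho_{F'}(k_j)+\rho_{F'}(u)\le L$. In particular $h_{F'}(u)\ge\|u\|-1$, so \eqref{e:close} holds. Letting $\eta\to0$ proves \eqref{e:everyface}.

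\smallskip
\emph{Step 2: the minimization.}
Set $\Lambda=2(L+3)/\vartheta$. Let $I(F)\in[0,1]$ be the mean of $h_F$ over the Euclidean unit sphere of $H^1$, with $I(F)=0$ if $H^1=\{0\}$. A \emph{configuration} consists of a face $F\in\cF$, finitely many letters $k_1,\dots,k_n$ and an element $z\in H^2$ such that $\Delta_F(w_0,k_1,\dots,k_n,z)<\vartheta$. Its energy is
\[
\Psi=I(F)-\sum_j\rho_F(k_j)+\Lambda\Big(\|w_0\|+\sum_j\|k_j\|+\Lambda|z|-b_F(w_0k_1\cdots k_nz)\Big).
\]
Since $\|z\|\le\Lambda|z|+1/(4\Lambda)$, \eqref{e:everyface} yields
\[
\Psi\ge\Lambda\,\Delta_F(w_0,k_1,\dots,k_n,z)-L-1.
\]
So $\Psi$ is bounded below, and configurations with $\Psi\le2$ have $\Delta_F\le\vartheta/2$. Proposition~\ref{p:uniform} with $n=0$ shows that $\inf\Psi\le1$.

Let $0<\tau\le\vartheta/16$ be a parameter, to be fixed at the end. Below, $o(1)$ denotes quantities that tend to zero with $\tau$, at a rate depending only on $\G$, its two norms, $L$ and $\vartheta$. Take a configuration $(F,k_1,\dots,k_n,z_*)$ with energy at most $\inf\Psi+\tau$. Choose $\eta>0$ such that $\eta(\Lambda+\sum_j|\pi k_j|)\le\tau$, and append after $k_n$ the letter $u$ of Lemma~\ref{l:pin}. We obtain a configuration with energy at most $\inf\Psi+2\tau$, hence again with $\Delta_F\le\vartheta/2$. Put
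\[
w_*=w_0k_1\cdots k_nu\,z_*.
\]
Call $F'\in\cF$ \emph{close} if it satisfies \eqref{e:close} with this $F$ and this $\eta$. We record two properties.

\smallskip
(a) \emph{If $\Delta(w_*,g_1,\dots,g_s)\le\vartheta/4$ and $\eta'>0$, there is a close face $F'$ such that $b_{F'}(w_*g_1\cdots g_s)\ge\|w_*g_1\cdots g_s\|-\eta'$.}

Indeed, by \eqref{e:split} we may apply Proposition~\ref{p:uniform} to the word
\[
(w_0,k_1,\dots,k_n,u,z_*,g_1,\dots,g_s).
\]
For small $\eta'$ the resulting face is close, as in Step 1.

\smallskip
(b) \emph{If $F'$ is close, $z\in H^2$ and $\Delta_{F'}(w_*,g_1,\dots,g_s,z)\le\vartheta/4$, then}
\begin{multline}\label{e:master}
I(F)-I(F')+\sum_j\rho_{F'}(g_j)\\
\le\Lambda\Big(\|w_*\|+\sum_j\|g_j\|+\Lambda|z|-b_{F'}(w_*g_1\cdots g_sz)\Big)+3\tau.
\end{multline}

Indeed, the face $F'$, the letters $k_1,\dots,k_n,u,g_1,\dots,g_s$ and the central element $z_*+z$ form a configuration. Its energy is at least that of our configuration minus $2\tau$. This gives \eqref{e:master}, because $b_F(w_*)\le\|w_*\|$, $\rho_F(u)=0$ and $\sum_j\rho_{F'}(k_j)\ge\sum_j\rho_F(k_j)-\tau$.

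\smallskip
\emph{Step 3: an upper bound for the norm.}
Set $c=1/(2\Lambda L)$ and define the sublinear function
\[
\phi=h_F-\frac{1}{2\Lambda}(h_F-\xi_F)\qquad\text{on }H^1.
\]
By \eqref{e:inradius},
\begin{equation}\label{e:phi}
h_F-\Lambda^{-1}\rho_F\le\phi\le h_F-c\,\rho_F.
\end{equation}
Fix $r_0\in(0,\vartheta/32]$, independent of $\tau$, such that $\|h\|\le r_0$ implies $|\pi h|\le1$. Let $h=(x,z)$ with $\|h\|\le r_0$. By (a), there is a close $F'$ with $b_{F'}(w_*h)\ge\|w_*h\|-\tau$. By \eqref{e:bF}, there is $v\in V_{F'}$ with $\|x+v\|\le h_{F'}(x)+\xi_{F'}(v)+\tau$. Lemma~\ref{l:gauge} gives
\[
b_{F'}\big(w_*\cdot(x+v)\cdot z\big)=b_{F'}(w_*h)+\xi_{F'}(v).
\]
Since $\|x\|\le\|h\|$ and $\|z\|\le2\|h\|$, we have $\Delta_{F'}(w_*,x+v,z)\le4r_0+2\tau\le\vartheta/4$. Then (b) yields
\[
-\tau+\rho_{F'}(x)\le\Lambda\big(\|w_*\|+h_{F'}(x)+\Lambda|z|-\|w_*h\|+2\tau\big)+3\tau.
\]
Using closeness and \eqref{e:phi}, we arrive at
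\begin{equation}\label{e:approx}
\|w_*h\|\le\|w_*\|+\phi(x)+\Lambda|z|+8\tau.
\end{equation}

To remove the additive error, let $h_0=(x_0,z_0)$ maximize
\[
h=(x,z)\longmapsto\|w_*h\|-\phi(x)-\sqrt\tau\,|x|-2\Lambda|z|
\]
on $\{\|h\|\le r_0\}$. Comparison with $h=0$ and \eqref{e:approx} give $\sqrt\tau|x_0|+\Lambda|z_0|\le8\tau$. Thus $\|h_0\|=o(1)$. We define
\[
w=w_*h_0.
\]
For small $\tau$, \eqref{e:D} gives $D(w)\ge3/4-\vartheta/2-2\|h_0\|\ge1/2$. Comparing $h_0$ with $h_0h=(x_0+x,z_0+z+\frac12[x_0,x])$, we get
\begin{equation}\label{e:exact}
\|w\cdot(x,z)\|\le\|w\|+\phi(x)+o(1)|x|+2\Lambda|z|\qquad\text{if }\|(x,z)\|\le r_0/2.
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
Let $0<\ep\le\ep_0:=\tau$ and $\Delta(w,g_1,\dots,g_\ell)\le\ep$. The word $(w_*,h_0,g_1,\dots,g_\ell)$ has defect $o(1)$. By (a), there is a close $F'$ with
\begin{equation}\label{e:2ep}
\Delta_{F'}(w,g_1,\dots,g_\ell)\le2\ep.
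\end{equation}
Write $x_j=\pi g_j$ and $\rho_j=\rho_{F'}(g_j)$. Property (b) with $z=0$, together with $I(F')\le I(F)+\tau$, shows that
\[
\sum_j\rho_j=o(1)\qquad\text{and}\qquad I(F)-I(F')=o(1).
\]
On the Euclidean unit sphere, the function $h_F+\tau-h_{F'}$ is nonnegative and $2$-Lipschitz, and it has mean $o(1)$. So it is uniformly $o(1)$. By \eqref{e:phi} and closeness,
\begin{equation}\label{e:gain}
\phi(x)\le h_{F'}(x)-(c-o(1))|x|\qquad\text{for }x\perp V_{F'}.
\end{equation}

Apply Lemma~\ref{l:rearr} with $a_j=\|g_j\|$. From \eqref{e:2ep} and subadditivity,
\begin{equation}\label{e:lower}
b_{F'}\big(w\cdot(y,z)\big)\ge\|w\|+\sum_j\sigma_j\|g_j\|-2\ep.
\end{equation}
Let $\bar x_j$ be the component of $x_j$ orthogonal to $V_{F'}$, so that $|\bar x_j|=\rho_j$. Modulo $K_{F'}$, the element $(y,z)$ equals
\[
(\bar y,\bar z)=\Big(\sum_j\sigma_j\bar x_j,\ \sum_{i<j}\omega_{ij}[\bar x_i,\bar x_j]\Big).
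\]
This element has norm $o(1)$. The bound on $\omega_{ij}$ gives
\[
|\bar z|\le C\Big(\sum_i\rho_i\Big)\sum_j\sigma_j\rho_j=o(1)\sum_j\sigma_j\rho_j,
\]
where $C$ depends only on the Euclidean norm of the bracket. Hence \eqref{e:exact}, the sublinearity of $\phi$ and \eqref{e:gain} imply
\begin{align*}
b_{F'}\big(w\cdot(y,z)\big)&\le\|w\cdot(\bar y,\bar z)\|+\xi_{F'}(y-\bar y)\\
&\le\|w\|+\sum_j\sigma_j\big(h_{F'}(x_j)-(c-o(1))\rho_j\big).
\end{align*}
We now fix $\tau$ so small that all the previous smallness requirements hold and the last $o(1)$ is at most $c/2$. Comparing with \eqref{e:lower},
\[
\sum_j\sigma_j\Big(\|g_j\|-h_{F'}(x_j)+\frac c2\rho_j\Big)\le2\ep.
\]
Each difference $\|g_j\|-h_{F'}(x_j)$ is nonnegative. For an index with $\sigma_j\ge1/12$, \eqref{e:inradius} gives
\[
\|g_j\|-\xi_{F'}(x_j)\le\|g_j\|-h_{F'}(x_j)+2\rho_j\le96\,\ep/c.
\]
Moreover $\Delta_{F'}(wg_1\cdots g_{j-1},g_j)\le2\ep$ by \eqref{e:2ep}. The theorem follows with $C_0=96/c$.
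\end{proof}

\section{Proof of the isodiametric theorem}\label{s:proof}

We keep the family $\cF=\cF_{m,L}$ of the previous section. We first show that the marriage condition produces letters that are not free.

\begin{Lem}\label{l:bad}
Assume that $\gamma_d(\G)=1$, and let $M\ge17L$ and $R\ge1$. There is $\bar\ep(M,R)>0$ with the following property. If $0<\ep\le\bar\ep(M,R)$, $\|v\|\le R$ and $D(v)\ge1/4$, then there exist $i\in\{0,\dots,Q\}$ and $g\in\G$ such that
\[
\|g\|\le(2Q+3)R,\qquad\Delta(v,g)\le M^i\ep,
\]
and $g$ is not $\frac{M^{i+1}\ep}{17L}$-free at $v$.
\end{Lem}
\begin{proof}
Suppose that $M^{Q+1}\ep<1/4$ and that no such $i$ and $g$ exist. Define
\[
U_i=\{g:\|g\|\le(i+1)R,\ \Delta(v,g)\le M^i\ep\},\qquad\eta_i=\frac{M^{i+1}\ep}{17L}\ge M^i\ep.
\]
Fix $i\le Q$ and consider the compact set
\[
A=\bigcup_{1/2\le\lambda\le1}\delta_\lambda(vU_i).
\]
By \eqref{e:D}, it does not contain the origin.

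We first locate its antipodes. Let $g_1\in U_i$ and let $g_2$ be an antipode of $vg_1$. Then $\|g_2\|\le(i+2)R$ and $\Delta(v,g_1,g_2)=\Delta(v,g_1)\le M^i\ep$. Hence $g_1g_2$ is $\eta_i$-free at $v$ and $\Delta(g_1,g_2)\le\eta_i$. Lemma~\ref{l:free} gives $\delta_\lambda g_2\in U_{i+1}$ for $\lambda\in[0,1]$. Thus all antipodes of points of $A$ lie in $U_{i+1}$, and Proposition~\ref{p:hall} yields
\[
\vol(A)\le\vol(U_{i+1}).
\]

Next we bound $\vol(A)$ from below. Suppose that $\delta_\lambda(vg)=\delta_{\lambda'}(vg')$, where $g,g'\in U_i$ and $1/2\le\lambda'<\lambda\le1$. Put $s=\lambda/\lambda'\le2$. Taking norms gives
\[
\|v\|+\|g'\|\ge s\big(\|v\|+\|g\|\big)-2\eta_i.
\]
Taking horizontal components gives $\pi g'=s\,\pi g+(s-1)\pi v$. Since $g'$ is $\eta_i$-free, $D(g')\le\eta_i$, so
\[
\|g'\|\le s\|g\|+(s-1)\|\pi v\|+\eta_i.
\]
Together these imply $(s-1)D(v)\le3\eta_i$, whence $\lambda-\lambda'\le12\eta_i$. So $A$ contains at least $1/(26\eta_i)$ disjoint sets $\delta_\lambda(vU_i)$, and
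\[
\vol(U_{i+1})\ge\frac{2^{-Q}}{26\,\eta_i}\vol(U_i).
\]
Now $U_0\supset\B(0,\ep/2)$. Multiplying these $Q+1$ inequalities, we get $\vol(U_{Q+1})\ge c'/\ep$, with $c'>0$ independent of $v$ and $\ep$. For small $\ep$ this contradicts $U_{Q+1}\subset\B(0,(Q+2)R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1: the strict inequality.}
Assume that $\gamma_d(\G)=1$, and take $w,C_0,\ep_0$ from Theorem~\ref{t:rigid}. Define
\[
M_j=(17L\ell C_0)^{(Q+1)^{\ell-j}},\qquad R_j=(2Q+4)^j(1+\|w\|),\qquad j=0,\dots,\ell.
\]
Choose $\tau_0>0$ so small that $\ell M_0\tau_0$ is less than $1/4$, less than $\ep_0$, and less than all the numbers $\bar\ep(M_j,R_{j-1})$, $1\le j\le\ell$.

Starting from $v_0=w$, we construct letters $g_j$, products $v_j=v_{j-1}g_j$ and numbers $\tau_j$, for $j=1,\dots,\ell$. Apply Lemma~\ref{l:bad} to $v_{j-1}$, with $M=M_j$, $R=R_{j-1}$ and $\ep=\tau_{j-1}$. Let $g_j$ and $i$ be its output, and set $\tau_j=M_j^i\tau_{j-1}$. Then $\Delta(v_{j-1},g_j)\le\tau_j$, and $g_j$ is not $M_j\tau_j/(17L)$-free at $v_{j-1}$. Since $M_{j-1}=M_j^{Q+1}$, we have
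\[
\tau_{j-1}\le\tau_j\qquad\text{and}\qquad M_j\tau_j\le M_{j-1}\tau_{j-1}\le M_0\tau_0.
\]
Also $\|v_j\|\le R_j$, and $D(v_j)\ge1/4$ by \eqref{e:D}. So the construction can be continued.

The resulting word satisfies $\Delta(w,g_1,\dots,g_\ell)\le\ell\tau_\ell\le\ep_0$. On the other hand,
\[
\frac{M_j\tau_j}{17L}\ge\frac{M_\ell\tau_\ell}{17L}=C_0\ell\tau_\ell,
\]
so no $g_j$ is $C_0\ell\tau_\ell$-free at $v_{j-1}$. This contradicts Theorem~\ref{t:rigid}. Hence $\gamma_d(\G)>1$ for every step two group and every homogeneous distance.

\smallskip
\emph{Step 2: uniformity.}
Let $Z$ be the convex hull of $\B\cap H^2$. By Carath\'eodory's theorem and the identity $\|st\|=\sqrt s\,\|t\|$, valid for $s\ge0$ and $t\in H^2$, we have $\|t\|\le\sqrt{q+1}$ on $Z$. Thus $\|t\|^2$ is comparable with the norm whose unit ball is $Z$. Apply John's theorem to $Z$ and to $\B\cap H^1$, and use the inequalities
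\begin{gather*}
\max\{\|x\|,\|t\|/2\}\le\|(x,t)\|\le\|x\|+\|t\|,\\
\|[x,x']\|\le2\|x\|+2\|x'\|.
\end{gather*}
We obtain linear coordinates on the two layers in which the bracket is bounded and $\|(x,t)\|$ is comparable with $|x|+|t|^{1/2}$. All constants depend only on $q$. By the triangle inequality, the homogeneous norms so normalized are locally equicontinuous.

Suppose that $\gamma_{d_n}(\G_n)\to1$ for a sequence of step two groups of dimension at most $q$. Along a subsequence the dimensions of the layers are constant, the brackets converge, and the norms converge locally uniformly. The limit is a step two group $\G$ with a homogeneous distance $d$. By Step 1, there is a compact set $A$ with $\diam A\le2$ and $\vol(A)>\vol(\B)$. The $d_n$-diameter of $A$ converges to $\diam A$, and by homogeneity the volumes of the unit balls converge to $\vol(\B)$. Slightly dilating $A$ gives $\liminf_n\gamma_{d_n}(\G_n)>1$, a contradiction.
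\end{proof}

\section{Hausdorff measure and blow-ups}\label{s:measure}

We now pass from the extremal problem to the measures, by the method of \cite{MagArea}. The Federer density of a Radon measure $\mu$ with respect to $\cH^\alpha_0$ is
\[
\theta^\alpha(\mu,p)=\inf_{\ep>0}\ \sup\Big\{\frac{2^\alpha\mu(A)}{(\diam A)^\alpha}:\ p\in A,\ A\text{ closed},\ 0<\diam A<\ep\Big\}.
\]
For $\cS_0^\alpha$, only closed balls are allowed in the supremum. We use two known facts.

First, if the Federer density is a positive finite constant $a$ on all of $\G$, then $\mu=a\,\cH_0^\alpha$, and likewise for $\cS_0^\alpha$. This is a special case of the measure theoretic area formula \cite{MagFed}. Second, if $E$ is a Borel set with $\cH^\alpha_0(E)<\infty$ and $\mu$ is the restriction of $\cH^\alpha_0$ to $E$, then $\theta^\alpha(\mu,p)\le1$ for $\mu$-a.e.\ $p$ \cite[2.10.18]{Fed}.

\begin{proof}[Proof of Corollary~\ref{c:HS}]
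By translations and dilations, the two Federer densities of $\vol/\vol(\B)$ are identically $\gamma_d(\G)$ and $1$. Hence
\[
\vol/\vol(\B)=\cS^Q_0=\gamma_d(\G)\,\cH^Q_0,
\]
an identity already noted in \cite{Rig} for Carnot groups. Now apply Theorem~\ref{t:main}.
\end{proof}

A \emph{blow-up} of $\mu$ at $p$ is a weak limit of the measures $A\mapsto r_i^{-\alpha}\mu(p\,\delta_{r_i}A)$, for some sequence $r_i\to0^+$. For intrinsically rectifiable sets, the link between unit density and isodiametric balls in the tangent subgroup appears in \cite[Section~3]{JM}.

\begin{The}[Non-horizontal blow-ups]\label{t:blowup}
In the assumptions of Theorem~\ref{t:main}, let $\mu$ be the restriction of $\cH^\alpha_0$ to a Borel set of finite measure. For $\mu$-a.e.\ $p$ the following holds. If some blow-up of $\mu$ at $p$ is a Haar measure of a homogeneous subgroup $S\not\subset H^1$, then
\[
\liminf_{r\to0^+}\frac{\mu(\B(p,r))}{r^\alpha}\le\frac1{1+c_q}.
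\]
\end{The}
\begin{proof}
Let $\theta^\alpha(\mu,p)\le1$, and let $\nu$ be such a blow-up, along the radii $r_i$. The subgroup $S$ has step two. By Theorem~\ref{t:main}, for each $a<1+c_q$ there is a compact set $A\subset S$ with $\diam A\le2$ and $\nu(A)\ge a\,\nu(\B)$. After a translation in $S$ we may assume that $0\in A$. Let $A_\eta$ be its closed $\eta$-neighborhood in $\G$. Then
\[
\nu(A)\le\liminf_{i\to\infty}r_i^{-\alpha}\mu(p\,\delta_{r_i}A_\eta)\le(1+\eta)^\alpha.
\]
Letting $\eta\to0$ and $a\to1+c_q$ gives $\nu(\B)\le(1+c_q)^{-1}$. Finally, weak convergence implies $\limsup_ir_i^{-\alpha}\mu(\B(p,r_i))\le\nu(\B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
If $N=n$, then $\Sigma$ is tangent to the horizontal subbundle, so its local charts are Lipschitz with respect to $d$. The density equals one almost everywhere by \cite{Kir}.

Let $N>n$. We use the following results on $C^{1,1}$ submanifolds in step two from \cite[Sections~6, 8 and~11]{MagArea}, which build on \cite{MagBlow} and \cite{MV}. The intrinsic measure $\mu_\Sigma$ equals the restriction of $\cS^N_0$ to $\Sigma$, multiplied by the spherical factor, a function bounded above and below by positive constants. At $\mu_\Sigma$-a.e.\ point $p$, the homogeneous tangent space $A_p\Sigma$ is a homogeneous subgroup of dimension $n$ and homogeneous dimension $N$. At such a point the rescaled parametrizations of $\Sigma$ converge to a linear parametrization of $A_p\Sigma$, and $r^{-N}\mu_\Sigma(p\,\delta_r\,\cdot)$ converges weakly to Lebesgue measure on $A_p\Sigma$.

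Since $\cH^N_0\le\cS^N_0\le2^N\cH^N_0$, the restriction $\mu$ of $\cH^N_0$ to $\Sigma$ equals $f\mu_\Sigma$, with $f$ bounded and positive. The measure $\mu_\Sigma$ has a positive finite density almost everywhere, so almost every point is a Lebesgue point of $f$ \cite[2.8.17, 2.9.9]{Fed}. At almost every point the rescalings of $\mu$ therefore converge to a Haar measure of $A_p\Sigma$. This measure vanishes on the unit sphere, so the density of $\mu$ exists. Since $N>n$, we have $A_p\Sigma\not\subset H^1$. It remains to apply Theorem~\ref{t:blowup} to relatively compact open pieces of $\Sigma$.
\end{proof}

\section{Groups of higher step}\label{s:higher}

For the two classes in Theorem~\ref{t:higher} it is enough to test a central element.

\begin{proof}[Proof of Theorem~\ref{t:higher}]
Suppose that $\gamma_d(\G)=1$. By Proposition~\ref{p:hall}, every nonzero point has an antipode. Fix $z\in H^\iota\setminus\{0\}$, which is central.

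(1) Let $g$ be an antipode of $z$. Let $\alpha$ and $\beta$ be unit speed minimizing curves from $0$ to $g$ and from $0$ to $z$, respectively. Choose an interior time $a$ at which $\alpha$ is differentiable, with left trivialized velocity a unit vector $e\in H^1$. Since $z\notin\R e$, there is an interior time $s$ at which $\beta$ is differentiable, with left trivialized velocity not parallel to $e$.

Travel along a left translate of the part of $\beta$ after $s$, and then along a left translate of the part before $s$. This gives a curve of length $\|z\|$ from $0$ to $\beta(s)^{-1}z\,\beta(s)=z$. Insert this curve into $\alpha$ at time $a$, translating the pieces so that they join. As $z$ is central, we obtain a curve from $0$ to $zg$ of length $\|z\|+\|g\|=\|zg\|$. It is minimizing, and at time $a$ its left and right derivatives exist and are linearly independent. By the theorem of Hakavuori and Le Donne \cite{HLD}, a sub-Riemannian length minimizer has no such corner. This is a contradiction.

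(2) Define $g_n$ inductively as an antipode of $zg_1\cdots g_{n-1}$, and put $v_n=g_1\cdots g_n$. By the triangle inequality,
\[
R_n:=\|v_n\|=(2^n-1)\|z\|\qquad\text{and}\qquad\|zv_n\|=\|z\|+R_n.
\]
The points $u_n=\delta_{1/R_n}v_n$ lie on the unit sphere. For large $n$, the Lipschitz assumption gives
\[
\|z\|=R_n\big(\|u_n+R_n^{-\iota}z\|-\|u_n\|\big)\le CR_n^{1-\iota}.
\]
The right side tends to zero, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bate} D. Bate, \emph{A counterexample to the Hausdorff density conjecture}, arXiv:2501.05920.

\bibitem{BZ} Yu. D. Burago and V. A. Zalgaller, \emph{Geometric inequalities}, Springer, 1988.

\bibitem{Eke} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

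\bibitem{Hak} E. Hakavuori, \emph{Infinite geodesics and isometric embeddings in Carnot groups of step 2}, SIAM J. Control Optim. \textbf{58} (2020), 447--461.

\bibitem{HLD} E. Hakavuori and E. Le Donne, \emph{Non-minimality of corners in subriemannian geometry}, Invent. Math. \textbf{206} (2016), 693--704.

\bibitem{JM} A. Julia and A. Merlo, \emph{On sets with unit Hausdorff density in homogeneous groups}, arXiv:2203.16471.

\bibitem{Kir} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{LDR} E. Le Donne and S. Rigot, \emph{Besicovitch covering property on graded groups and applications to measure differentiation}, J. Reine Angew. Math. \textbf{750} (2019), 241--297.

\bibitem{LRV} G. P. Leonardi, S. Rigot and D. Vittone, \emph{Isodiametric sets in the Heisenberg group}, Rev. Mat. Iberoam. \textbf{28} (2012), 999--1024.

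\bibitem{MagBlow} V. Magnani, \emph{Blow-up estimates at horizontal points and applications}, J. Geom. Anal. \textbf{20} (2010), 705--722.

\bibitem{MagFed} V. Magnani, \emph{On a measure-theoretic area formula}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 885--891.

\bibitem{MagArea} V. Magnani, \emph{Towards a theory of area in homogeneous groups}, arXiv preprint, October 2018.

\bibitem{MV} V. Magnani and D. Vittone, \emph{An intrinsic measure for submanifolds in stratified groups}, J. Reine Angew. Math. \textbf{619} (2008), 203--232.

\bibitem{Mat} P. Mattila, \emph{Hausdorff $m$ regular and rectifiable sets in $n$-space}, Trans. Amer. Math. Soc. \textbf{205} (1975), 263--274.

\bibitem{Met} O. Metelichenko, Ph.D. thesis, as cited in \cite{JM}.

\bibitem{PT} D. Preiss and J. Ti\v{s}er, \emph{On Besicovitch's $\frac12$-problem}, J. London Math. Soc. (2) \textbf{45} (1992), 279--287.

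\bibitem{Rig} S. Rigot, \emph{Isodiametric inequality in Carnot groups}, Ann. Acad. Sci. Fenn. Math. \textbf{36} (2011), 245--260.

\bibitem{Wil} B. Wilson, \emph{Density properties of sets in finite-dimensional, strictly convex Banach spaces}, arXiv:2310.10031.

\end{thebibliography}

\end{document}
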